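\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,fullpage,times}
\usepackage[hidelinks]{hyperref}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Ent}{\mathbf{H}}
\newcommand{\MI}{\mathbf{I}}
\newcommand{\dR}{\mathrm{d}_{\mathrm R}}
\newcommand{\bigo}{\mathcal{O}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\pos}{\mathrm{pos}}
\newcommand{\rf}{\mathrm{ref}}
\newcommand{\eps}{\varepsilon}

\title{\bfseries Tight Bounds for Time-Averaging in Token Circulation}
\author{Claude}
\date{Autonomous unpublished manuscript}

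\begin{document}
\maketitle

\begin{abstract}
We study $k$ tokens moving in a symmetric directed graph with $m$ arcs, where each node forwards its tokens along its outgoing arcs in round-robin order. Kosowski and Uzna\'nski proved that, once this process is recurrent, every arc carries $kT/m\pm\bigo(\gcd(k,m)\log^2 m)$ tokens in any $T$ consecutive steps.

We show that the worst-case error is $\Theta(\gcd(k,m)+\log m)$. The lower bound holds for every value of $\gcd(k,m)$ and every order of magnitude of $m$. The upper bound combines a multi-scale entropy argument with the weak polynomial Freiman--Ruzsa theorem over the integers.

It follows that for $k\le m$ the idleness of the process is $\bigo\big(\frac mk(\gcd(k,m)+\log m)\big)$. This is also tight, provided that $\gcd(k,m)$ is at most a small power of $m$. In particular, the process is exactly $\Theta(\log m)$-competitive as a patrolling strategy for coprime $k$ and $m$, and it has no polylogarithmic guarantee in general. The latter answers a question of Kosowski and Uzna\'nski in the negative.
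\end{abstract}

\section{Introduction}

A system of particles in a network is \emph{time-averaging} if the traffic seen on one link over a long period reflects the particle density of the whole system. With $k$ particles and $m$ arcs, one expects $kT/m$ particles to cross a given arc in $T$ steps. For independent random walks the deviation from this value grows with $T$. For the deterministic round-robin process (\emph{RR dynamics}) on a non-bipartite graph it stays bounded, and the question is how large it can be.

Kosowski and Uzna\'nski~\cite{KU18} bounded the deviation by $\bigo(\gcd(k,m)\log^2m)$ in the recurrent state, and we know of no later improvement. They asked whether the dependence on the number of token cycles, which is the source of the factor $\gcd(k,m)$, can be avoided. We determine the worst case up to a constant factor: it is $\Theta(\gcd(k,m)+\log m)$. Thus one logarithm can be removed, the other is necessary, and the greatest common divisor enters additively but cannot be dropped.

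Sections~\ref{sec:background} and~\ref{sec:consequences} give the background and two applications, and Section~\ref{sec:exposition} states the results formally. Section~\ref{sec:entropy} proves an inequality on the entropy of sums, which Section~\ref{sec:diameter} turns into a mixing bound for circulations. Section~\ref{sec:rr} returns to RR dynamics and contains the lower bounds.

\subsection{Background on RR Dynamics}\label{sec:background}

The process is also known as the rotor-router or the Eulerian walker~\cite{PDDK96}. A single token eventually settles on an Eulerian circuit~\cite{PDDK96,YWB03}. For many tokens, Chalopin et al.~\cite{CDGKLU15} showed that a recurrent state is reached in polynomial time. In such a state the arcs split into closed trails, and the tokens rotate rigidly along them.

This description does not say how evenly the tokens are spaced on each trail. The approach of~\cite{KU18} is to compare the traffic at two points of space-time by travelling along the trails and switching where they meet, at a cost of one token per switch. The number of switches is then bounded by a topological argument followed by Fourier analysis. We keep this framework and replace the estimate of the number of switches.

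\subsection{Consequences of the Results}\label{sec:consequences}

\subsubsection{Network Patrolling}

The \emph{idleness} of a patrolling strategy is the longest time for which some arc stays unvisited, in the long run. For $k\le m$, a central planner achieves the optimal value $\Theta(m/k)$ by spacing the tokens along an Eulerian circuit. The \emph{competitive ratio} of RR dynamics is its idleness divided by $m/k$.

\paragraph{Contribution:} The ratio is $\bigo(\gcd(k,m)+\log m)$. We construct recurrent states that attain this bound, including states with $\gcd(k,m)=1$ and ratio $\Omega(\log m)$, and states with ratio $\Omega(m^{1/5})$. Bounds in terms of other parameters, such as the diameter, are given in~\cite{KU18} and are not treated here.

\subsubsection{Load Balancing}

If tokens are unit tasks, then the number of tokens crossing an arc during a time window is the work assigned to that arc. The \emph{cumulated load discrepancy}~\cite{BKKMU15,KU18} is the largest difference of this quantity between two arcs, over all windows.

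\paragraph{Contribution:} On non-bipartite graphs, the worst-case cumulated load discrepancy in the recurrent state is $\Theta(\gcd(k,m)+\log m)$. Table~\ref{tab:results} summarizes the bounds.

\begin{table}[t]
\centering
\begin{tabular}{llll}
\toprule
 & \emph{Bound of~\cite{KU18}} & \emph{Upper bound} & \emph{Lower bound}\\
\midrule
Cumulated load discrepancy & $\bigo(d\log^2m)$ & $\bigo(d+\log m)$ & $\Omega(d+\log m)$\\
Patrolling ratio & $\bigo(d\log^2m)$ & $\bigo(d+\log m)$ & $\Omega(d+\log m)$, if $m\ge Cd^5$\\
Both, for $d=1$ & $\bigo(\log^2m)$ & $\bigo(\log m)$ & $\Omega(\log m)$\\
\bottomrule
\end{tabular}
\caption{Worst-case bounds for recurrent RR dynamics, with $d=\gcd(k,m)$ and $C$ an absolute constant.}
\label{tab:results}
\end{table}

\section{Exposition of Technical Results}\label{sec:exposition}

\subsection{Notation}

Throughout, $G=(V,E)$ is a connected directed graph with $m$ arcs, in which each arc $e$ is paired with an opposite arc $-e$. Multiple arcs and loops are allowed, and a loop is its own opposite. We call $G$ \emph{simple} if it has neither. We write $\|x\|$ for the distance from a real number $x$ to $\Z$, and $\ee_i$ for a standard basis vector. Logarithms are natural and implied constants are absolute.

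\subsection{Mixing along Circulations}

A \emph{circulation} is a permutation $\varphi$ of $E$ such that $\varphi(e)$ starts where $e$ ends. Its orbits $E_1,\dots,E_g$ are its \emph{cycles}. A \emph{route} is a sequence of moves between \emph{positions} $(e,t)\in E\times\Z$, of two kinds:
\begin{itemize}
\item a \emph{glide}, from $(e,t)$ to $(\varphi(e),t+1)$ or back;
\item a \emph{switch}, from $(e,t)$ to $(e',t)$, where $e$ and $e'$ have the same tail.
\end{itemize}
The space-time graph $G_\varphi$ of~\cite{KU18} has vertex set $V\times\Z$, with an edge for every sequence of glides. So its distances count switches, up to an additive constant. If $G$ is bipartite, with sides numbered $0$ and $1$, then moves preserve the \emph{parity} of a position, that is, the side of the tail of $e$ plus $t$, modulo $2$.

\begin{theorem}\label{thm:route}
Let $\varphi$ be a circulation with $g$ cycles. Any two positions, of equal parity if $G$ is bipartite, are joined by a route with $\bigo(g+\log m)$ switches. In particular, $G_\varphi$ has diameter $\bigo(g+\log m)$ if $G$ is not bipartite.
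\end{theorem}

The corresponding bound in~\cite[Lemma 2.3]{KU18} is $g$ times a squared logarithm.

For $g=1$, the task is to bound the diameter of a Cayley graph of $\Z_m$ in which the loop around the group can be filled with short relations. This is close to Petrunin's question on diameters of universal covers. For abelian groups, Zamora~\cite{Zam} gives a bound of order $\log m$ times the number of generators, notes that order $\log m$ might be the truth, and records Petrunin's example of the powers of two, which needs that many steps. Here the number of generators may be linear in $m$.

The proof has three steps. First, the entropic uncertainty principle bounds the diameter by an integral, over all scales, of the entropy of a random character that is close to zero on the generators. Second, we show that the entropy of sums of such characters grows much faster than the square root of the number of summands. Since that entropy never exceeds $\log m$, the integral is $\bigo(\log m)$. Third, for $g>1$ each scale contributes an error that counts the branchings of the system of cycles at that scale, and these errors add up to $\bigo(g)$.

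\subsection{RR Dynamics and Time-Averaging}

Each node has a cyclic order of its outgoing arcs and a pointer to one of them. In every step it sends out all its tokens one at a time, advancing the pointer after each. There are $k\ge1$ tokens in total. A state is \emph{recurrent} if the process returns to it. Let $L_t(e)$ be the number of tokens sent along $e$ in step $t$, and let $C_t^T(e)=L_t(e)+\dots+L_{t+T-1}(e)$.

\begin{theorem}\label{thm:upper}
In a recurrent state, for every arc $e$, every time $t$, and every $T\ge1$ (even, if $G$ is bipartite),
\[
\Big|C_t^T(e)-\frac{kT}{m}\Big|=\bigo\big(\gcd(k,m)+\log m\big).
\]
\end{theorem}

The parity condition is needed, since in a bipartite graph all tokens may be on the same side. Taking an even $T$ for which $kT/m$ exceeds the error gives the following.

\begin{corollary}
For $k\le m$, the idleness of RR dynamics is $\bigo\big(\frac mk(\gcd(k,m)+\log m)\big)$ on every graph.
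\end{corollary}

\begin{theorem}\label{thm:lower}
There is an absolute constant $C$ such that for all integers $d\ge1$ and $N\ge Cd$ there are a simple non-bipartite graph with $N\le m\le2N$ arcs and a recurrent state with $\gcd(k,m)=d$ for which:
\begin{enumerate}
\item[(a)] $|C_t^T(e)-kT/m|=\Omega(d+\log m)$ for some $e,t,T$;
\item[(b)] if $N\ge Cd^5$, then also $k\le m$ and the idleness is $\Omega\big(\frac mk(d+\log m)\big)$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:upper} is deduced from Theorem~\ref{thm:route} with $g\le d$, so the bound $\bigo(g+\log m)$ cannot be improved either.

\section{Entropy of Sums of Small Characters}\label{sec:entropy}

We write $\Ent$ for Shannon entropy and $\MI$ for mutual information. In this section, group-valued random variables take finitely many values. They may come with \emph{side information} $W$, which takes countably many values. For a pair $(Y,W)$ with independent copies $(Y_i,W_i)$, put
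\[
h_j(Y)=\Ent(Y_1+\dots+Y_j\mid W_1,\dots,W_j).
\]

\paragraph{Tools:} The entropic Ruzsa distance is $\dR[X;Y]=\Ent(X'-Y')-\frac12\Ent(X)-\frac12\Ent(Y)$, for independent copies $X',Y'$. For independent $X,Y,Z$ in an abelian group, the Kaimanovich--Vershik inequality~\cite{KV83} states that
\begin{equation}\label{eq:kv}
\Ent(X+Y+Z)-\Ent(X+Y)\le\Ent(X+Z)-\Ent(X).
\end{equation}
For arbitrary $Z,Z'$, the entropic Balog--Szemer\'edi--Gowers lemma~\cite[Lemma A.2]{GGMT25} states that
\begin{equation}\label{eq:bsg}
\Ex_{z\sim Z+Z'}\,\dR\big[(Z\mid Z+Z'=z);(Z'\mid Z+Z'=z)\big]\le3\MI(Z;Z')+2\Ent(Z+Z')-\Ent(Z)-\Ent(Z').
\end{equation}
Both have conditional versions, obtained by averaging. Our one deep input is the weak polynomial Freiman--Ruzsa theorem of Gowers, Green, Manners and Tao~\cite{GGMT25,GMT25}. We use it in the following form, which is derived from the published statements in the Appendix.

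\begin{proposition}\label{prop:pfr}
There is an absolute constant $C_0$ such that, for random variables $Z,Z'$ in a finite-dimensional $\Q$-vector space, some subspace $K$ satisfies $\dim K+\Ent(Z\bmod K)\le C_0(\dR[Z;Z']+1)$.
\end{proposition}

\paragraph{Linear growth in a quotient:} The first lemma says that the entropy of sums grows linearly once a subspace of small dimension is factored out. Cohen and Zakharov~\cite{CZ25} proved a sharper statement of this kind over $\mathbb F_2$ (see also~\cite{Park26}). Their proof uses the characteristic. We instead use binary expansions of coefficients, an idea from the study of sums of dilates~\cite{Bukh08,GGMT24}, together with the device of conditioning on random observations until further ones are nearly independent~\cite{RT12}.

\begin{lemma}\label{lem:quotient}
There is an absolute constant $C_1\ge1$ with the following property. For every pair $(Y,W)$ with $Y$ in a finite-dimensional $\Q$-vector space and all integers $p,q\ge1$, there is a subspace $K$ with
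\[
\dim K\le C_1h_q(Y)\qquad\text{and}\qquad
\Ent(Y\bmod K\mid W)\le C_1\Big(\frac{h_p(Y)}{p}+\frac{p\,h_q(Y)}{q}+1\Big).
\]
\end{lemma}

\begin{proof}
Write $h_j=h_j(Y)$. Let $\alpha=1/(4+10C_0)$, choose $i_0$ with $(1+\alpha)^{i_0}>4(i_0+1)$, and put $J=2^{i_0}$.

\emph{Step 1: the subspace.} Let $S=\sum_{|c|\le J}c\,(Y_{c,1}+\dots+Y_{c,q})$, a combination of independent copies of $Y$, and let $W_S$ collect their side information. Then $\Ent(S\mid W_S)\le2Jh_q$. Choose $K$ to minimize $\dim K+\Ent(S\bmod K\mid W_S)$, so that $\dim K\le2Jh_q$. From now on all variables are taken modulo $K$, which does not increase any entropy. By minimality, every subspace $K'$ of the quotient satisfies
\begin{equation}\label{eq:min}
\Ent(S\mid S\bmod K',W_S)\le\dim K'.
\end{equation}

Let $\mathbf Y=(Y_1,\dots,Y_p)$ be fresh copies, with side information $\mathbf W$. Consider $Z=c\cdot\mathbf Y$, where $c\in\{-J,\dots,J\}^p$ is random and independent of these copies. Let $\F$ be a variable that determines $c$ and $\mathbf W$, and let $Z'$ be any other random vector. Suppose that $(\mathbf Y,\F)$ is independent of $(S,W_S)$. With $\delta=2Jph_q/q$, we claim that
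\begin{equation}\label{eq:absorb}
\Ent(Z\mid\F)\le\delta+C_0\big(\Ex_{f\sim\F}\,\dR[(Z\mid f);(Z'\mid f)]+1\big).
\end{equation}

To see this, note that $S$ contains $q$ summands distributed as $c_iY_i$. By~\eqref{eq:kv}, their successive contributions to the conditional entropy do not increase, so one more such summand contributes at most $2Jh_q/q$. Using~\eqref{eq:kv} again to add the $p$ summands of $Z$, we get
\[
\MI(Z;S+Z\mid\F,W_S)=\Ent(S+Z\mid\F,W_S)-\Ent(S\mid W_S)\le\delta.
\]
For each value $f$ of $\F$, let $K_f$ be given by Proposition~\ref{prop:pfr} for $(Z\mid f)$ and $(Z'\mid f)$. Together, $S+Z$ and $Z\bmod K_f$ determine $S\bmod K_f$. So~\eqref{eq:min} gives $\Ent(Z\mid S+Z,W_S,f)\le\Ent(Z\bmod K_f\mid f)+\dim K_f$. Averaging over $f$ and adding the two bounds proves~\eqref{eq:absorb}.

\emph{Step 2: random subsums.} Let $r_1,r_2,\dots$ be independent and uniform in $\{0,1\}^p$. Put $U_t=r_t\cdot\mathbf Y$ and $\F_t=(\mathbf W,r_1,U_1,\dots,r_t,U_t)$. The sequence $\gamma_t=\Ent(U_{t+1}\mid\F_t,r_{t+1})$ is non-increasing, and $\gamma_0\le h_p$. Each $r_t$ avoids a given proper subspace with probability at least $1/2$. By Markov's inequality, $r_1,\dots,r_{4p}$ span $\Q^p$ with probability at least $1/2$, in which case the subsums determine $\mathbf Y$. The chain rule gives
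\begin{equation}\label{eq:total}
\sum_{t<4p}\gamma_t\ge\frac p2\,\Ent(Y\mid W).
\end{equation}
Call $t$ \emph{flat} if $\gamma_t-\gamma_{t+2J}\le\frac{\alpha}{2J}\gamma_t$. By telescoping, the indices that are not flat contribute at most $(2J)^2h_p/\alpha$ to the sum in~\eqref{eq:total}. It therefore suffices to show that $\gamma_t\le4(\delta+C_0)$ for every flat $t$.

\emph{Step 3: flat indices.} Fix a flat $t$ with $\gamma_t>0$. Let $c^{(i)}$ be a sum of $2^i$ differences $r-r'$ of fresh uniform vectors in $\{0,1\}^p$, and put $\theta_i=\Ent(c^{(i)}\cdot\mathbf Y\mid\F_t,c^{(i)})$. Conditioning on one of the two subsums shows that $\theta_0\ge\gamma_{t+1}\ge\gamma_t/2$.

The coordinates of $c^{(i)}$ are independent and symmetric, with absolute value at most $2^i$. Expanding the absolute values in binary gives $c^{(i)}=\sum_{j=0}^i2^js_j$, where each $s_j$ has independent symmetric coordinates in $\{0,\pm1\}$. Such a vector is a difference of two (dependent) uniform vectors in $\{0,1\}^p$: write each zero as $0-0$ or $1-1$ according to a fair coin. By subadditivity of entropy, $\theta_i\le2(i+1)\gamma_t$.

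By the choice of $i_0$, there is a least $i<i_0$ with $\theta_{i+1}\le(1+\alpha)\theta_i$. Put $\theta=\theta_i\ge\theta_0\ge\gamma_t/2$. Form two copies $Z,Z'$ of $c^{(i)}\cdot\mathbf Y$ from two consecutive blocks of $2^{i+1}\le J$ subsums among $U_{t+1},\dots,U_{t+2J}$. Let $\F'=(\F_t,r_{t+1},\dots,r_{t+2J})$. Given $\F'$, both $Z$ and $Z'$ have entropy $\theta$, and $Z+Z'$ has entropy at most $(1+\alpha)\theta$. The chain rule, applied to the second block, gives
\[
\MI(Z;Z'\mid\F')\le J(\gamma_t-\gamma_{t+2J})\le\alpha\theta.
\]
Now take $\F=(\F',Z+Z')$. Then $\Ent(Z\mid\F)=\Ent(Z,Z'\mid\F')-\Ent(Z+Z'\mid\F')\ge(1-2\alpha)\theta$. By~\eqref{eq:bsg}, the expected distance in~\eqref{eq:absorb} is at most $5\alpha\theta$. Hence $(1-2\alpha-5C_0\alpha)\theta\le\delta+C_0$. The factor on the left equals $1/2$, so $\gamma_t\le2\theta\le4(\delta+C_0)$.
\end{proof}

\paragraph{Filled generators:} Let $A$ be a finite indexed family of elements of an abelian group. A \emph{relation} is a vector $r\in\Z^A$ with $\sum_a|r_a|\le4$ and $\sum_ar_aa=0$. A member $b\in A$ is \emph{filled} if $\ee_b$ is a rational linear combination of relations.

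For the rest of this section, $A$ is a family of characters $\Gamma\to\Q/\Z$ of a finite abelian group $\Gamma$, and $b\in A$ is filled. Let $X$ be a random element of $\Gamma$ with side information $W$. Let $\psi_a\in(-\frac12,\frac12]$ represent $a(X)$, and put $\psi_u=\sum_au_a\psi_a$ for $u\in\Q^A$. For a subspace $F\le\Q^A$, write $\psi_F=(\psi_u)_{u\in F}$ and $h(F)=\Ent(\psi_F\mid W)$. The function $h$ is monotone and submodular, takes finitely many values, and is at most $H_0:=\Ent(X\mid W)$.

The next lemma selects few coordinates whose entropy survives in every quotient by a subspace of small dimension.

\begin{lemma}\label{lem:lift}
Let $L>0$, and suppose that $\Ent(\psi_r)<1/L$ for every relation $r$. Then there is $I\subseteq A$ with $|I|\le1+4LH_0$ such that every subspace $F\le\Q^I$ satisfies
\[
\Ent(b(X)\mid W)\le h(F)+\tfrac2L\,(|I|-\dim F).
\]
\end{lemma}

\begin{proof}
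Put $R(I)=\min_{F\le\Q^I}\big(|I|-\dim F+Lh(F)\big)$, so that $0\le R(I)\le LH_0$. Start with $I=\{b\}$, and add elements one at a time as long as some element raises $R$ by at least $1/4$. The final set has the required size. Let $F_0\le\Q^I$ minimize $|I|-\dim F+\frac L2h(F)$. It suffices to prove that $\ee_b\in F_0$, because then $\frac L2\Ent(b(X)\mid W)$ is at most this minimum.

We claim that for each $a\in A$ there is $u_a\in\Q^I$ with
\begin{equation}\label{eq:approx}
\Ent(\psi_a-\psi_{u_a}\mid\psi_{F_0},W)<1/(4L).
\end{equation}
For $a\in I$ take $u_a=\ee_a$. Otherwise, let $F_a$ attain $R(I\cup\{a\})<R(I)+\frac14$. If $F_a\le\Q^I$, then $R(I\cup\{a\})\ge R(I)+1$, which is false. So $F_a$ is spanned by $F'=F_a\cap\Q^I$ and a vector $\ee_a-u_a$ with $u_a\in\Q^I$. We have
\[
R(I)\le|I|-\dim F'+Lh(F')\le|I|-\dim F'+Lh(F_a)<R(I)+\tfrac14.
\]
Thus $h(F_a)-h(F')<1/(4L)$, and $F'$ is within $\frac14$ of attaining $R(I)$. Let $t=\dim F'-\dim(F'\cap F_0)$. Using the minimality of $F_0$, submodularity, and the near-minimality of $F'$, in this order, we get
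\[
2t\le L\big(h(F_0+F')-h(F_0)\big)\le L\big(h(F')-h(F'\cap F_0)\big)<t+\tfrac14.
\]
Hence $t=0$, so $F'\le F_0$, and~\eqref{eq:approx} follows.

For a relation $r$, put $u(r)=\sum_ar_au_a$. By~\eqref{eq:approx} and the hypothesis, $\Ent(\psi_{u(r)}\mid\psi_{F_0},W)<2/L$. On the other hand, the minimality of $F_0$ gives $\Ent(\psi_u\mid\psi_{F_0},W)\ge2/L$ for every $u\in\Q^I\setminus F_0$. So $u(r)\in F_0$ for all relations $r$. Since $b$ is filled, linearity gives $\ee_b=u_b\in F_0$.
\end{proof}

\paragraph{The growth inequality:} Call $X$ \emph{$\eps$-small} if $\Pr(\|a(X)\|>\eps)\le\eps$ for every $a\in A$. This is a condition on the law of $X$ alone, not on its conditional laws given $W$. The inequality below is in the spirit of Gilmer's theorem~\cite{Gil22} on the entropy of unions of sparse random sets.

\begin{proposition}\label{prop:growth}
There is an absolute constant $C_2$, and for every $q$ there is $\eps(q)>0$, such that the following holds. If $b$ is filled, $X$ is $\eps(q)$-small and $1\le p\le q$, then the entropies $h_j=h_j(b(X))$ satisfy
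\[
h_1\le C_2\Big(\frac{h_p}{p}+\frac{p\,h_q}{q}+1+\log|\ker b|\Big).
\]
\end{proposition}

\begin{proof}
Put $L=8C_1q$ and $\delta=1/(32C_1L)$. Suppose that $X$ is $\eps$-small with $\eps<1/(4q)$. For a relation $r$, the variable $\psi_r$ is an integer in $[-2,2]$ that vanishes with probability at least $1-4\eps$. Likewise, for $j\le q$, the carry $\sum_{i\le j}\psi_a(X_i)-\psi_a(\sum_{i\le j}X_i)$ is an integer in $[-q,q]$ that vanishes with probability at least $1-q\eps$. Choose $\eps$ so small that all these variables have entropy less than $\delta$.

Take $I$ from Lemma~\ref{lem:lift}, and let $Y=(\psi_a)_{a\in I}$. A sum of $j\le q$ copies of $Y$ is determined by $\sum_iX_i$ and $|I|$ carries, so
\[
h_j(Y)\le h_j+\log|\ker b|+(1+4LH_0)\delta.
\]
Also $h_q(Y)\le qH_0$. Take $K$ from Lemma~\ref{lem:quotient}. Its annihilator $F\le\Q^I$ has $h(F)=\Ent(Y\bmod K\mid W)$ and codimension at most $C_1qH_0$. So Lemma~\ref{lem:lift} gives
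\[
h_1\le C_1\Big(\frac{h_p}p+\frac{p\,h_q}q+1\Big)+2C_1\big(\log|\ker b|+\delta\big)+8C_1L\delta H_0+\frac{2C_1q}{L}H_0.
\]
The last two terms add up to $H_0/2$. Since $H_0\le h_1+\log|\ker b|$, the claim follows.
\end{proof}

\section{Bounding the Diameter of \texorpdfstring{$G_\varphi$}{G\_phi}}\label{sec:diameter}

\subsection{Reduction to a Word Norm}

Let $\eta=\gcd(|E_1|,\dots,|E_g|)$. As in~\cite{KU18}, fix a labeling $\lambda:E\to\Z_\eta$ with $\lambda(\varphi(e))=\lambda(e)+1$. Let $\mathcal G$ be the connected graph on $\{1,\dots,g\}$ in which two cycles are adjacent if they share a vertex. Write $i(e)$ for the index of the cycle containing $e$, and set
\[
\pos(e)=(\lambda(e),\ee_{i(e)})\in\Z_\eta\times\Z^g,\qquad\beta=(1,0).
\]
A \emph{switch vector} is a difference $\pos(e')-\pos(e)$, where $e$ and $e'$ have the same tail. The switch vectors and $\pm\beta$ generate $\Z_\eta\times\Lambda$, where $\Lambda=\{y\in\Z^g:\sum_iy_i=0\}$. Let $|\cdot|$ be the corresponding word norm. The symmetry of $G$ enters through the identity
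\begin{equation}\label{eq:edge}
\big(\pos(\varphi(e))-\pos(-e)\big)+\big(\pos(\varphi(-e))-\pos(e)\big)=2\beta,
\end{equation}
in which both terms on the left are switch vectors.

\begin{proposition}\label{prop:norm}
For every $x\in\Z_\eta$ we have $|(x,0)|=\bigo(g+\log\eta)$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:route} from Proposition~\ref{prop:norm}]
Fix a spanning tree of $\mathcal G$ and one switch for each of its edges. Doubling a shortest word and using~\eqref{eq:edge}, we see that $(x,0)$ is a sum of $\bigo(g+\log\eta)$ switch vectors whenever $x\in2\Z_\eta$.

If $G$ is not bipartite, the same holds for all $x$. This is clear for odd $\eta$. For even $\eta$, choose $\chi:\{1,\dots,g\}\to\Z_2$ so that the tree switches preserve $\lambda(e)+\chi(i(e))$ modulo $2$. If all switches preserved this value, it would properly $2$-color $G$. So some switch changes it. Together with a tree path, this switch gives at most $g$ switch vectors whose sum is $(x,0)$ with $x$ odd.

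Now take switch vectors with sum $(x,0)$, and add every tree switch in both directions. These switches form a connected balanced directed multigraph on $\{1,\dots,g\}$. Starting from $(e,t)$, perform them in the order of an Euler tour, gliding in between, and finally glide to the arc $e$. The quantity $\pos(e)-t\beta$ of a position is unchanged by glides, so we arrive at a time congruent to $t-x$ modulo $\eta$. The route visits every cycle. Inserting full turns around the cycles, forwards or backwards, therefore shifts the arrival time by any desired multiple of $\eta$ at no cost.

Thus $\bigo(g+\log\eta)$ switches realize any time shift at a fixed arc, or any even shift in the bipartite case. Fewer than $g$ further switches lead from any arc to any other, and $\eta\le m$.
\end{proof}

\subsection{Generators at a Given Scale}

We first count the places where $\mathcal G$ branches at scale $s$. The estimate resembles the sums over scales in Jones's traveling salesman theorem~\cite{Jones90}. In a partition of $\mathcal G$ into \emph{clusters}, a \emph{triangle} is a set of three pairwise adjacent clusters.

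\begin{lemma}\label{lem:clusters}
For each $s\in\{1,2,4,\dots\}$ there is a partition of $\mathcal G$ into clusters, each within distance $2s$ of a vertex called its center, such that the numbers $N(s)$ of clusters lying in triangles satisfy $\sum_ss\,N(s)\le24g$.
\end{lemma}

\begin{proof}
Fix a root, and let $S_t$ be the set of vertices at distance $t$ from it. Let $w(t,s)$ be the least number of balls of radius $s$ in $\mathcal G$ that cover $S_t$. Then $M(s)=\sum_tw(t,s)$ is non-increasing and at most $g$.

Choose an offset $t_0\in\{0,\dots,s-1\}$. The vertices at distance less than $t_0$ from the root, if any, form one layer and one cluster. The other layers are the sets $S_t\cup\dots\cup S_{t+s-1}$ with $t\equiv t_0\pmod s$. Such a layer lies within distance $s$ of $S_t$, so it splits into at most $w(t,s)$ clusters around the centers of an optimal cover of $S_t$. Adjacent clusters have centers within distance $5s$.

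Call a center, and its cluster, \emph{crowded} if another center of the same layer is within distance $10s$. A graph without isolated vertices has a dominating set with at most half of its vertices. So we can discard half of the crowded centers and still cover $S_t$ with radius $11s$. Hence the layer has at most $2(w(t,s)-w(t,16s))$ crowded centers.

Every triangle has two clusters in the same layer, and these are crowded. A crowded cluster is adjacent to at most one uncrowded cluster in each neighboring layer, and to none in its own. So $N(s)$ is at most three times the number of crowded clusters. For the best offset, $sN(s)\le6(M(s)-M(16s))$, and the sum over $s$ telescopes.
\end{proof}

The next lemma is an algebraic counterpart of the topological argument in~\cite[Lemma 3.1]{KU18}.

\begin{lemma}\label{lem:generators}
For each $s\in\{1,2,4,\dots\}$ there are a set $P_s\subseteq\{1,\dots,g\}$ with $|P_s|\le N(s)$ and a finite family $A_s$ in $\Z_\eta\times\Lambda$ in which $\beta$ is a filled member. Every $(x,y)\in A_s$ has norm at most $10s$, and $y$ is zero or equals $\ee_i-\ee_{i'}$ with $i,i'\in P_s$.
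\end{lemma}

\begin{proof}
Let $P_s$ be the set of centers of clusters lying in triangles, and write $c(e)$ for the cluster of $i(e)$. For each cycle $i$, sum the switch vectors along a shortest path in $\mathcal G$ from $i$ to its center. Add this vector to $\pos(e)$ for all $e\in E_i$, and call the result $\pos_s(e)$. Then~\eqref{eq:edge} still holds for $\pos_s$. If $e$ and $e'$ have the same tail, then $|\pos_s(e')-\pos_s(e)|\le4s+1$.

For each pair of adjacent clusters $c,c'$ that do not lie in a common triangle, fix arcs $e_0,e_0'$ with the same tail and with $c(e_0)=c$, $c(e_0')=c'$. Put $\rf(c,c')=-\rf(c',c)=\pos_s(e_0')-\pos_s(e_0)$. For all other pairs put $\rf(c,c')=0$. Let $A_s$ consist of $\beta$ and the elements
\[
a(e,e')=\pos_s(e')-\pos_s(e)-\rf(c(e),c(e')),
\]
indexed by the pairs of arcs with a common tail. Their norms and second coordinates are as required. We have the relations
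\[
a(e,e')+a(e',e'')=a(e,e''),\qquad a(-e,\varphi(e))+a(e,\varphi(-e))=2\beta.
\]
In the first, either the three clusters form a triangle and the $\rf$ terms vanish, or two of the clusters coincide and the $\rf$ terms cancel. In the second, they cancel by antisymmetry.

Let $u:A_s\to\Q$ be any assignment that satisfies these relations. By the first relation, $u(a(e,e'))=\omega(e')-\omega(e)$ for some $\omega:E\to\Q$. Summing the second over all $e$ gives $2m\,u(\beta)=2\sum_e(\omega(\varphi(e))-\omega(-e))=0$. By duality, $\beta$ is filled.
\end{proof}

\subsection{Summing over Scales (Proof of Proposition~\ref{prop:norm})}

Fix a power of two $\sigma\ge\max(2,4C_2)$. Put $p=\sigma^2$, $q=\sigma^6$, $\eps=\eps(q)$ and $\kappa=\eps^3/28$. All of these are absolute constants. The scales are $s_j=\sigma^j$ for $j\ge0$.

\paragraph{Gibbs measures:} For $\tau>0$ and $y\in\Lambda$, define a probability distribution on $\Z_\eta$ by
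\[
\mu_y(x)=e^{-|(x,y)|/\tau}/Z_y(\tau),
\]
where $Z_y(\tau)$ is the normalizing sum. Let $f_y=\sqrt{\mu_y}$, and let $\nu_y=|\hat f_y|^2$, using the unitary Fourier transform. The entropic uncertainty principle~\cite{MU88} states that $\Ent(\mu_y)+\Ent(\nu_y)\ge\log\eta$. The function $\Phi_y(\tau)=\tau\log(\eta/Z_y(\tau))$ has derivative $\log\eta-\Ent(\mu_y)$, and it tends to $\min_x|(x,y)|$ as $\tau\to0$. Hence
\begin{equation}\label{eq:integral}
\Phi_y(\tau^*)\le\min_x|(x,y)|+\int_0^{\tau^*}\Ent(\nu_y)\,d\tau.
\end{equation}

Translating the argument of the norm by $a=(x,y)$ changes the norm by at most $|a|$. So the ratio of $f_{z+y}(\cdot+x)$ to $f_z$ lies between $e^{-|a|/\tau}$ and $e^{|a|/\tau}$. Positive numbers $u,v$ with such a ratio satisfy $2uv\ge(u^2+v^2)/\cosh(|a|/\tau)$. Summing gives
\begin{equation}\label{eq:overlap}
\langle f_{z+y}(\cdot+x),f_z\rangle\ge1/\cosh(|a|/\tau)\ge e^{-|a|^2/2\tau^2}.
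\end{equation}

\paragraph{Random shifts:} Let $\Lambda_j\subseteq\Z^{P_{s_j}}\subseteq\Z^g$ be the subgroup generated by the second coordinates of $A_{s_j}$, with word norm $\|\cdot\|_j$. Let $Y_0,Y_1,\dots$ be independent, where $Y_j\in\Lambda_j$ has law $w_j(z)$ proportional to $e^{-\kappa\|z\|_j}$. The normalizing sum is at least $1$, and $\|z\|_j\ge\frac12\sum_i|z_i|$. So $\Ex\,e^{\kappa\|Y_j\|_j/2}\le e^{\bigo(N(s_j))}$, and Jensen's inequality gives $\Ex\|Y_j\|_j=\bigo(N(s_j))$. Writing $Y_{\le j}=Y_0+\dots+Y_j$, we obtain from Lemmas~\ref{lem:clusters} and~\ref{lem:generators} that
\begin{equation}\label{eq:shift}
\Ex\min_x|(x,Y_{\le j})|\le\sum_i10s_i\,\Ex\|Y_i\|_i=\bigo(g).
\end{equation}

For a tuple $\yy=(y_1,\dots,y_r)\in\Lambda^r$, put $\nu_\yy=\nu_{y_1}*\dots*\nu_{y_r}$ and $\yy+z=(y_1+z,\dots,y_r+z)$. Call $(\tau,\yy)$ \emph{$j$-admissible} if $r\le(\kappa\tau/s_j)^2$, and define
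\[
\HH_j=\sup\big\{\Ex\,\Ent(\nu_{\yy+Y_{\le j}}):(\tau,\yy)\text{ is $j$-admissible}\big\}\le\log\eta.
\]

\begin{lemma}\label{lem:recursion}
For $j\ge3$ we have $\HH_j\le C_2\big(\HH_{j-1}/\sigma^2+\HH_{j-3}/\sigma^4\big)+\bigo(N(s_j)+1)$.
\end{lemma}

\begin{proof}
Write $P=P_{s_j}$ and $A=A_{s_j}$, and let $(\tau,\yy)$ be $j$-admissible. Consider the unit vector in $\ell^2(\Z_\eta^r\times\Z^P)$ given by
\[
\Psi(x_1,\dots,x_r,z)=\sqrt{w_j(z)}\prod_{i=1}^rf_{y_i+z}(x_i)\quad\text{for }z\in\Lambda_j,
\]
and by zero elsewhere. Sample $(\xi_1,\dots,\xi_r,\theta)\in\Z_\eta^r\times(\R/\Z)^P$ with density $|\hat\Psi|^2$, and put $\xi=\sum_i\xi_i$. By Parseval's identity in the variable $z$, the law of $\xi$ is $\sum_zw_j(z)\nu_{\yy+z}$.

For $(x,y)\in A$ we have $w_j(z+y)\ge e^{-\kappa}w_j(z)$. Together with~\eqref{eq:overlap}, this gives
\[
\Ex\cos2\pi(\xi x/\eta+\theta\cdot y)=\big\langle\Psi(\cdot+(x,\dots,x,y)),\Psi\big\rangle\ge e^{-\kappa/2-50rs_j^2/\tau^2}\ge1-51\kappa.
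\]
Since $1-\cos2\pi u\ge8\|u\|^2$, Markov's inequality shows that $\|\xi x/\eta+\theta\cdot y\|\le\eps/2$ with probability at least $1-\eps$. Round each coordinate of $\theta$ to the nearest multiple of $1/Q$, where $Q=\lceil2/\eps\rceil$. We obtain a random element $X=(\xi,\theta)$ of $\Gamma=\Z_\eta\times(\frac1Q\Z/\Z)^P$. It is $\eps$-small for the characters $(\xi,\theta)\mapsto\xi x/\eta+\theta\cdot y$ with $(x,y)\in A$. The character given by $\beta$ is filled, determines $\xi$, and has a kernel of size $Q^{|P|}$.

Couple $X$ with side information $W$ of law $w_j$, so that $\xi$ has law $\nu_{\yy+z}$ given $W=z$. Let $\yy^{(n)}$ be the concatenation of $n$ independent copies of $\yy+Y_j$. Then $h_n(\xi)=\Ex\,\Ent(\nu_{\yy^{(n)}})$, and Proposition~\ref{prop:growth} yields
\[
\Ex\,\Ent(\nu_{\yy+Y_j})\le C_2\Big(\frac{\Ex\,\Ent(\nu_{\yy^{(p)}})}{\sigma^2}+\frac{\Ex\,\Ent(\nu_{\yy^{(q)}})}{\sigma^4}\Big)+\bigo(N(s_j)+1).
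\]
Apply this with $\yy+Y_{\le j-1}$ in place of $\yy$, and average over $Y_{\le j-1}$. Tuples of length $pr$ are $(j-1)$-admissible, so the first expectation on the right is at most $\HH_{j-1}$. Tuples of length $qr$ are $(j-3)$-admissible. After conditioning on $Y_{j-1}$ and $Y_{j-2}$, the second expectation is therefore at most $\HH_{j-3}$.
\end{proof}

Let $j^*$ be the least index with $s_{j^*}\ge g+\log\eta$. Lemma~\ref{lem:recursion} gives
\[
s_j\HH_j\le\tfrac14\big(s_{j-1}\HH_{j-1}+s_{j-3}\HH_{j-3}\big)+\bigo\big(s_jN(s_j)+s_j\big).
\]
Sum this over $3\le j\le j^*$, use $\HH_j\le\log\eta$ for $j<3$, and apply Lemma~\ref{lem:clusters}. We obtain
\begin{equation}\label{eq:sum}
\sum_{j\le j^*}s_j\HH_j=\bigo(g+\log\eta).
\end{equation}

Put $\tau^*=s_{j^*+1}/\kappa=\Theta(g+\log\eta)$ and $Y=Y_{\le j^*}$. For $j\le j^*$ and $s_j/\kappa\le\tau\le s_{j+1}/\kappa$, tuples of length one are $j$-admissible, so $\Ex\,\Ent(\nu_Y)\le\HH_j$. For $\tau\le1/\kappa$ we use $\Ent(\nu_Y)\le\log\eta$. By~\eqref{eq:integral}, \eqref{eq:shift} and~\eqref{eq:sum}, we have $\Ex\,\Phi_Y(\tau^*)=\bigo(\tau^*)$. Hence some $y\in\Lambda$ satisfies $\frac1\eta\sum_xe^{-|(x,y)|/\tau^*}=\Omega(1)$.

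It follows that $|(x,y)|=\bigo(\tau^*)$ for a constant fraction of all $x$. Taking differences, we get a symmetric set $B\subseteq\Z_\eta$ of size $\Omega(\eta)$, containing $0$ and $1$, on which $|(x,0)|=\bigo(\tau^*)$. On a shortest path in the Cayley graph of $\Z_\eta$ generated by $B$, the translates of $B$ at every third vertex are disjoint. So this graph has diameter at most $3\eta/|B|=\bigo(1)$, and Proposition~\ref{prop:norm} follows. \qed

\section{Results for RR Dynamics}\label{sec:rr}

\subsection{Time-Averaging (Proof of Theorem~\ref{thm:upper})}

This deduction follows~\cite{KU18}. A recurrent trajectory is periodic, so we extend it to all $t\in\Z$. We use the following description.

\begin{theorem}[Chalopin et al.~\cite{CDGKLU15}]
In a recurrent state there is a circulation $\varphi$ with $L_{t+1}(\varphi(e))=L_t(e)$ for all $e$ and $t$.
\end{theorem}

For fixed $T$, the function $(e,t)\mapsto C_t^T(e)$ is thus unchanged by glides. By the round-robin rule, it changes by at most $1$ under a switch.

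Suppose that the cycle $E_i$ carries $k_i$ tokens. When $T$ is a multiple of all cycle lengths, $C_t^T(e)=Tk_i/|E_i|$ on $E_i$. Letting $T$ grow shows that adjacent cycles have equal densities, so $k_i/|E_i|=k/m$ for all $i$. Hence $m/\gcd(k,m)$ divides every $|E_i|$, and $g\le\gcd(k,m)$.

By Theorem~\ref{thm:route}, the values of $C_t^T$ on any two arcs differ by $\bigo(g+\log m)$ when $G$ is not bipartite, and their mean is $kT/m$. When $G$ is bipartite, the same bound holds among the $m/2$ arcs leaving one side. For even $T$, each token uses these arcs in exactly $T/2$ of the steps, so the mean is again $kT/m$. \qed

\subsection{Realizing Prescribed Token Patterns}

For the lower bounds we choose the token patterns first and build a graph around them. We use oriented simplicial chains, in which degenerate simplices are zero.

\begin{lemma}\label{lem:realize}
Let $d,\ell,R\ge1$ be integers, and let $f_1,\dots,f_d:\R\to\R$ be $1$-Lipschitz and $\ell$-periodic, with $f_d(t)=-t$ on $[0,R]$. Let $\mathcal R$ be the complex whose vertices are the functions $P_{i,j}=f_i(\cdot-j)$, for $j\in\Z$, and whose simplices are the sets of diameter at most $3$ in the supremum norm. Suppose that $\mathcal R$ is connected and that
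\[
\zeta=\sum_{i=1}^d\sum_{j=0}^{\ell-1}[P_{i,j},P_{i,j+1}]
\]
is the boundary of a sum of at most $M$ oriented triangles, where $M\ge d\ell$.

Then for every $N\ge C_3d\ell M$, with $C_3$ absolute, there are a simple non-bipartite graph with $N\le m\le2N$ arcs and a recurrent state with $k\le m$, $\gcd(k,m)=d$ and idleness $\Omega(Rm/k)$.
\end{lemma}

\begin{proof}
Multiplying $\ell$ and $M$ by $256$, we may assume that $256$ divides $\ell$. Put $\rho=(\ell+1)/(256\ell)\le1/128$ and $F_i(t)=\rho(t+f_i(t))$. Each $F_i$ is non-decreasing and $2\rho$-Lipschitz, and $F_i(t+256\ell)=F_i(t)+\ell+1$.

\emph{Step 1: compatible cells.} A \emph{cell} is a pair $c=(i,j)$ with $j\in\Z_{256\ell}$. Its successor is $c^+=(i,j+1)$, and it \emph{lies over} $P_{i,j}$. Its functions are $F_i(\cdot-x)$ for $j\le x\le j+1$, defined up to integer constants. Two functions \emph{interlace} if their difference stays in $[z,z+1]$ for some integer $z$. Two cells are \emph{compatible} if every function of one interlaces every function of the other. By monotonicity, each cell is compatible with itself and with its successor. Let $\mathcal K$ be the complex of sets of pairwise compatible cells.

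Suppose that $(i,j)$ and $(i',j')$ lie over points at distance at most $3$. Then the difference of any two of their functions stays within $5\rho\le10/256$ of $\rho(j'-j)$. So the cells are compatible if $\|\rho(j'-j)\|>10/256$. The $256$ cells $(i,j+u\ell)$ lie over the same point, and their phases $\rho(j+u\ell)$ are equally spaced modulo $1$. A given cell excludes at most $21$ of them. This proves the following.
\begin{quote}
$(*)$ If at most $7$ cells lie over the vertices of a simplex of $\mathcal R$, then over each vertex of that simplex there is a cell compatible with all of them.
\end{quote}

Choose a cell $\tilde P$ over each vertex $P$ of $\mathcal R$. Using $(*)$, join $\tilde P$ to each cell over $P$ by a two-step walk through cells over $P$. For each edge $PP'$, join $\tilde P$ to $\tilde P'$ by a two-step walk through a cell over $P$ or $P'$. In particular, $\mathcal K$ is connected. Each triangle of $\mathcal R$ now gives a closed walk of length $6$. Each edge $[c,c^+]$, completed by the chosen walks, gives a closed walk of length at most $7$. By $(*)$, each of these closed walks bounds a cone in $\mathcal K$. Since the edges $[c,c^+]$ cover $\zeta$ exactly $256$ times, we conclude that $\sum_c[c,c^+]=\partial\Sigma$ for a sum $\Sigma$ of $\bigo(M)$ oriented triangles of $\mathcal K$.

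\emph{Step 2: the graph.} We assign to each cell $c$ a walk in the barycentric subdivision of $\mathcal K$, whose vertices are the simplices of $\mathcal K$. The walk starts with some closed excursions from $\{c\}$ and ends with $\{c\}\to\{c,c^+\}\to\{c^+\}$. There are two kinds of excursion.
\begin{itemize}
\item Each triangle in the subdivision of $\Sigma$ has vertices $\{c\},\{c,c'\},\{c,c',c''\}$. The walk of $c$ goes around it once, against its orientation.
\item For each edge $\{c,c'\}$ of a spanning tree of $\mathcal K$, the walks of $c$ and of $c'$ each go to $\{c,c'\}$ and back.
\end{itemize}
All steps together sum to the zero chain, so they can be matched into pairs of opposite steps. Subdivide each pair by its own new vertex. Attach a triangle with two new vertices to one vertex $\{c\}$, and let the walk of $c$ traverse it in both directions. Every walk now has even length $\bigo(M)$.

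Let $B$ be the power of two with $N\le256d\ell B<2N$. If $C_3$ is large, then $B$ is at least the length of every walk. Pad the walk of each $c$ to length exactly $B$, using excursions along new pendant edges at $\{c\}$.

The steps of the walks are the arcs of a connected simple non-bipartite symmetric graph, with $m=256d\ell B$. At each vertex, the outgoing arcs belong to pairwise compatible cells. Indeed, at a simplex these cells are members of that simplex. At a subdividing vertex they are members of the larger of its two neighbors. At the remaining vertices only one cell occurs.

\emph{Step 3: the tokens.} Concatenate the walks of the cells $(i,0),(i,1),\dots$ into a cycle of length $256\ell B$. For its $n$-th arc $e$, counted from $0$, put
\[
D_e(t)=F_i\big((t-n)/B\big),\qquad L_t(e)=\lfloor D_e(t+1)\rfloor-\lfloor D_e(t)\rfloor\ge0.
\]
These loads advance by one arc per step, so tokens are conserved at every vertex.

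The functions $D_e$ of the arcs leaving a vertex interlace pairwise, so their integer translates are totally ordered. After adding integer constants and ordering the arcs, we have $D_{e_1}\ge\dots\ge D_{e_r}\ge D_{e_1}-1$ at all times. The same inequalities hold for the integer parts. This says exactly that the vertex serves $e_1,\dots,e_r$ in round-robin order. During $256\ell B$ steps every arc carries $\ell+1$ tokens, so the loads and the pointers are periodic. Thus the state is recurrent.

We have $k=d(\ell+1)\le m$. Since $\ell$ is even and $B$ is a power of two, $\gcd(k,m)=d$. Finally, $F_d$ is constant on $[0,R]$. So in each period some arc is unused for $RB=R\rho\,m/k\ge Rm/(256k)$ consecutive steps.
\end{proof}

\subsection{Lower Bounds (Proof of Theorem~\ref{thm:lower})}

\paragraph{Idleness of order $d\cdot m/k$:} Let $d\ge2$, $R=d-1$ and $\ell=2R$, and put
\[
f_i(t)=-\min\{i-1,\ \mathrm{dist}(t,\ell\Z)\}.
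\]
Consecutive functions differ by at most $1$. So the $i$-th cycle in $\zeta$ is joined to the previous one by a strip of $2\ell$ triangles of $\mathcal R$. The first cycle is degenerate, since $f_1=0$. Hence Lemma~\ref{lem:realize} applies with $M=\bigo(d^3)$. It gives idleness $\Omega(d\cdot m/k)$ whenever $N\ge Cd^5$.

\paragraph{Idleness of order $\log m\cdot m/k$:} We use a sum of $L$ slow triangular waves that all descend at the same time. Their frequencies come from a Markov chain on $\{1,\dots,2L-1\}$, where $L\ge8$.

From state $j$, the chain moves to $\max(j-1,1)$ with probability $1/3$. If $j<L$, it moves to each of $2j$ and $2j+1$ with probability $1/3$. If $j\ge L$, it stops with probability $2/3$. Let $v_j\in\Q^{\{L,\dots,2L-1\}}$ be the law of the final state when the chain starts from $j$. With $v_0=v_1$, we have
\begin{equation}\label{eq:chain}
3v_j=v_{j-1}+v_{2j}+v_{2j+1}\quad(j<L),\qquad3v_j=v_{j-1}+2\ee_j\quad(j\ge L).
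\end{equation}
The chain stops almost surely, so the integer matrix $\mathsf M$ of this system is invertible. Its determinant and cofactors are at most $6^{2L}$ in absolute value. Put $\mu=L|\det\mathsf M|$, so that every $\mu v_j$ is an integer vector. Reading~\eqref{eq:chain} for $j=2L-1,\dots,2$ shows that each $v_j$ is an integer multiple of $w=v_{2L-1}$ modulo $\Z^L$.

Next we show that $v_1$ is spread out. Let $3x_j$ be the expected number of visits to $j$ from state $1$, and put $x_{2L}=0$. Then $2x_1=1+x_2$, and $3x_j=x_{j+1}+x_{\lfloor j/2\rfloor}$ for $2\le j<2L$. Let $\theta=\max_j(j+1)x_j$. For $j\ge2$ we have $3x_j\le\frac{\theta}{j+2}+\frac{2\theta}{j+1}<\frac{3\theta}{j+1}$. So the maximum is attained at $j=1$, which gives $\theta\le1+\theta/3$ and $\theta\le3/2$. The entries of $v_1$ are the numbers $2x_j$ with $j\ge L$, so they are at most $3/L$.

Define
\[
\omega=\frac{\mu v_1+w}{\mu+1},\qquad f(t)=-\sum_i\|t\omega_i\|.
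\]
Then $\omega$ is a probability vector with entries at most $4/L$. So $f$ is $1$-Lipschitz, and $f(t)=-t$ on $[0,L/8]$. Let $\mathcal Z\subseteq(\R/\Z)^L$ be the group generated by $\omega$. Its order divides $\mu(\mu+1)$. It contains $w\equiv(\mu+1)\omega$, and hence every $v_j$. Take $f_1=\dots=f_d=f$ and $\ell=\mu(\mu+1)|\mathcal Z|$.

The vertices of $\mathcal R$ are the functions $P_x(t)=-\sum_i\|t\omega_i-x_i\|$ with $x\in\mathcal Z$. The distance between $P_x$ and $P_{x+z}$ is at most $|z|:=\sum_i\|z_i\|$. In particular, $\mathcal R$ is connected. For $z\in\mathcal Z$ with $|z|\le3$, put $\cc(z)=\sum_{x\in\mathcal Z}[P_x,P_{x+z}]$. Write $\sim$ for equality up to the boundary of $e^{\bigo(L)}$ triangles. Summing the triangles $[P_x,P_{x+z},P_{x+z+z'}]$ over $x$ shows that
\[
\cc(z+z')\sim\cc(z)+\cc(z')\qquad\text{whenever }|z|,|z'|,|z+z'|\le3.
\]
Since $|v_j|\le1$, the chains $\cc(v_j)$ satisfy the homogeneous version of~\eqref{eq:chain} up to $\sim$. Multiplying by the adjugate of $\mathsf M$ gives $\mu\,\cc(v_j)\sim0$ for all $j$.

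Let $z=\omega-v_1=(w-v_1)/(\mu+1)$. Then $|tz|\le2$ for $0\le t\le\mu+1$, so $(\mu+1)\cc(z)\sim\cc(w)-\cc(v_1)$. Also $\cc(\omega)\sim\cc(v_1)+\cc(z)$. Therefore $\mu(\mu+1)\cc(\omega)\sim0$. Since $\zeta=d\mu(\mu+1)\cc(\omega)$, Lemma~\ref{lem:realize} applies with $R=\lfloor L/8\rfloor$ and $d\ell M=d^2e^{\bigo(L)}$.

If $N\ge Cd^5$ with $C$ large, then $d^2\le N^{2/5}$, so we can take $L=\Theta(\log N)$. This gives idleness $\Omega(\log m\cdot m/k)$. The better of the two constructions proves (b). An idle window of length $T$ has error $kT/m$, so (a) also follows in this range.

\paragraph{Large common divisors:} It remains to prove (a) when $N=\bigo(d^5)$. Then $\log N=\bigo(d)$, and by enlarging the constant in $N\ge Cd$ we may assume that $d\ge4$ and $N\ge8d$. We use loads that alternate in time, an idea from the lower bound on odd cycles in~\cite{BKKMU15}.

Let $n=\lceil N/2d\rceil\ge4$, and take a path $u_0,u_1,\dots,u_{(d-1)n}$. For $1\le r<d$, piece $r$ is the subpath from $u_{(r-1)n}$ to $u_{rn}$. Piece $0$ is a triangle joined to $u_0$ by a path of $n-3$ edges. Thus $m=2dn\in[N,2N]$.

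In each piece, one token follows an Eulerian circuit of that piece. We time the circuits so that the tokens of neighboring pieces leave their common vertex simultaneously. We then add a background load. It equals $d$ on each arc of piece $0$, and it equals $d+(-1)^{t+i}r$ at time $t$ on an arc of piece $r\ge1$ with tail $u_i$.

The background load of an arc returns along the opposite arc in the next step, so tokens are conserved. Inside a piece, all arcs leaving a vertex have the same background load, and the single token uses them in a fixed cyclic order. At a vertex shared by two pieces, the two outgoing loads differ by $+1$ and $-1$ alternately. In both cases the loads follow the round-robin rule, and the state has period $2n$.

Here $k=dm+d$, so $\gcd(k,m)=d$ and $k/m>d$. In the last piece some load is at most $2$. So the error for $T=1$ exceeds $d-2$. \qed

\section{Conclusion}

The worst-case time-averaging error of recurrent RR dynamics is $\Theta(\gcd(k,m)+\log m)$. For $\gcd(k,m)=\bigo(m^{1/5})$, the same expression gives the worst-case patrolling ratio. We have not determined that ratio for larger common divisors, where the bounds of~\cite{KU18} in other parameters become relevant. The constant in our upper bound is large, and it would be interesting to find a proof that avoids the polynomial Freiman--Ruzsa theorem.

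\appendix
\section{Proof of Proposition~\ref{prop:pfr}}

After clearing denominators, we may assume that $Z$ and $Z'$ take values in $\Z^D$. Put $\delta=\dR[Z;Z']$. We use three published results.
\begin{enumerate}
\item \cite[Proposition 1.2, with $C=4$]{GMT25}: there is a finite non-empty set $S\subseteq\Z^D$ with $|S-S|\le4e^{12\delta}|S|$ whose uniform distribution $U_S$ satisfies $\dR[U_S;Z]\le6\delta+\log2$.
\item \cite[Theorem 1.3]{GGMT25}: if $S\subseteq\Z^D$ is finite and $|S+S|\le\Delta|S|$, then some $S'\subseteq S$ with $|S'|\ge\Delta^{-\bigo(1)}|S|$ has affine dimension $\bigo(\log\Delta)$.
\item \cite[Proposition 1.4]{GMT25}: applying a homomorphism to both variables does not increase $\dR$.
\end{enumerate}
Take $S$ from the first result. By the Pl\"unnecke--Ruzsa inequality, $|S+S|\le16e^{24\delta}|S|$. By the second result, some $S'\subseteq S$ with $|S'|\ge e^{-\bigo(\delta+1)}|S|$ lies in a coset of a rational subspace $K$ of dimension $\bigo(\delta+1)$.

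Elements of $S$ in different cosets of $K$ give disjoint translates of $-S'$ inside $S-S$. So $S$ meets at most $|S-S|/|S'|=e^{\bigo(\delta+1)}$ cosets, and $\Ent(U_S\bmod K)=\bigo(\delta+1)$. Finally, the entropies of two variables differ by at most twice their Ruzsa distance. By the third result,
\[
\Ent(Z\bmod K)\le\Ent(U_S\bmod K)+2\,\dR[U_S;Z]=\bigo(\delta+1).
\]
This proves the proposition. \qed

\end{document}
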